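\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Large-data stability of exogenous chemotaxis systems]{Large-data stability of exogenous chemotaxis systems with physical boundary conditions and slow oxygen diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system $u_t=\Delta u-\nabla\cdot(u\nabla v)$, $v_t=D\Delta v-uv$ with zero flux for $u$ and a prescribed boundary value for $v$. The domain is smooth and bounded, and the dimension, the boundary value and the size of the initial data are arbitrary. We prove that, for $D$ below a threshold depending on the data, the solution is global and classical and converges to the boundary-layer steady state at an exponential rate independent of $D$. On an interval the threshold depends only on the mass and the boundary value, so that the steady state attracts every solution. We also determine the limit $D\to0$, inside and outside the boundary layer, uniformly for all times and in every dimension.
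\end{abstract}
\maketitle

\section{Introduction}

Aerobic bacteria swim towards oxygen and use it up as they go. This produces the traveling bands observed by Adler \cite{Adler} and modeled by Keller and Segel \cite{KS}. It also produces the dense layers that form at the surface of a water drop, described by Tuval et al.\ \cite{Tuval}. With linear sensitivity and without fluid motion, the bacterial density $u$ and the oxygen concentration $v$ satisfy
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v)&\text{in }\Omega,\\
v_t=D\Delta v-uv&\text{in }\Omega,\\
(u,v)(x,0)=(u_0,v_0)(x)&\text{in }\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\mathbb R^n$ is a smooth bounded domain and $D\ge0$ is the oxygen diffusivity. Bacteria cannot leave $\Omega$, while the surrounding air keeps the oxygen at a level $v_*>0$. The physical boundary conditions are therefore
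\begin{equation}\label{bc}
\partial_\nu u-u\partial_\nu v=0\ \text{ on }\partial\Omega,\qquad\text{and, if }D>0,\quad v=v_*\ \text{ on }\partial\Omega .
\end{equation}
The mass $M=\int_\Omega u$ is conserved. We are concerned with small $D$. This is the regime considered in \cite{KS}, and the one in which boundary layers appear.

Lee, Wang and Yang \cite{LWY} proved that there is exactly one steady state of each mass, and that it develops a boundary layer as $D\to0$. Hong and Wang \cite{HW} proved that on an interval it is stable under small perturbations. They obtained a similar result for $D=0$ and raised the question of the limit $D\to0$. Local stability in higher dimensions is due to Li and Li \cite{LL}. The limit $D\to0$ was treated in \cite{CHW,HW2} in one dimension and on finite time intervals.

Much less is known for large data. Lankeit and Winkler \cite{LW} constructed global radial solutions, which are classical for $n=2$ and weak for $n=3,4,5$. In three dimensions, Wang, Winkler and Xiang obtained generalized solutions for large data \cite{WWX1} and smooth solutions under a smallness condition \cite{WWX2}. When $v$ satisfies a Neumann condition, Shi, Wang and Yang \cite{SWY} recently proved global regularity in all dimensions. Their proof rests on the entropy structure of \eqref{sys}. Under \eqref{bc} this structure breaks down. The derivative of the entropy $\int_\Omega(u\log u+|\nabla v|^2/2v)$ then contains the term $\int_{\partial\Omega}u\,\partial_\nu v$, which has the wrong sign and scales like the dissipation.

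We show that, when oxygen diffuses slowly, no restriction on the dimension, the symmetry, the boundary value or the size of the data is needed. The solution is global and classical, it converges exponentially to the steady state, and its boundary layer can be described for all times. For $n\ge2$, how small $D$ must be depends on the data. Global regularity for all data at a fixed $D>0$ in dimension $n\ge3$ is not settled here.

\medskip
{\bf Sketch of proof ideas.} In the layer $\nabla v$ has size $D^{-1/2}$, so we do not look for uniform estimates on it. The function $w=ue^{-v}$, familiar from haptotaxis \cite{FT}, solves $(e^vw)_t=\nabla\cdot(e^v\nabla w)$ with a homogeneous Neumann condition. De Giorgi's method controls $w$ in terms of $v_t$ alone, and maximal regularity controls $v_t$ in terms of $w$ with a constant independent of $D$. Once $w$ is bounded, the oxygen is eventually confined to a thin layer, and this pair of estimates closes with a small factor. We obtain exponential convergence without any closeness to the steady state.

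The same two estimates compare the solution, up to a fixed time, with the solution for $D=0$. We therefore need the latter to be bounded. We know of no published reference for this when $n\ge3$ and the data are large, so we prove it. We localize the entropy of Corrias, Perthame and Zaag \cite{CPZ} in space only, using a Green function as weight in the manner of \cite{HiW}, and we combine this with Moser's logarithmic estimate \cite{Moser}. Local entropy estimates, and the distinction between points where the signal does and does not vanish at the final time, also appear in \cite{SWY} for $D=1$.

\medskip
Section~\ref{s2} contains the statements. Section~\ref{s3} treats the case $D>0$ and proves the three theorems. Section~\ref{s4} supplies the bound for $D=0$.

\section{Statement of main results}\label{s2}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\|\cdot\|_{q,I}$ for that of $L^q(\Omega\times I)$, and $\fint$ for averages. We fix $p>n+2$ and a function $d\in C^\infty(\bar\Omega)$ that is positive in $\Omega$ and equals the distance to $\partial\Omega$ near $\partial\Omega$. The letters $C$ and $c$ denote positive constants that may change from line to line. A pair $(u_0,v_0)\in C^2(\bar\Omega)^2$ is called \emph{admissible} if it is nonnegative, $M=\int_\Omega u_0>0$, and $\partial_\nu u_0=u_0\partial_\nu v_0$, $v_0=v_*$ on $\partial\Omega$. Solutions are understood in the class of Proposition~\ref{local}.

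\begin{proposition}[Theorem 2.1 in \cite{LWY}]\label{stat}
For all $D,M,v_*>0$, the problem \eqref{sys}--\eqref{bc} has a unique classical steady state $(\bar u,\bar v)$ of mass $M$. It satisfies $0<\bar v\le v_*$ and $\bar u=\lambda e^{\bar v}$, where $\lambda=M/\int_\Omega e^{\bar v}$.
\end{proposition}

For $D=0$ we put $\bar v=0$ and $\bar u=\lambda=M/|\Omega|$. The main result is the following.

\begin{theorem}\label{t1}
Let $n\ge1$ and $v_*>0$, and let $(u_0,v_0)$ be admissible. There are $D_0,\alpha,C>0$ such that for every $D\in(0,D_0]$ the problem \eqref{sys}--\eqref{bc} has a unique global classical solution, and
\begin{equation}\label{decay}
\|(u-\bar u,v-\bar v)(\cdot,t)\|_\infty\le Ce^{-\alpha t}\qquad\text{for all }t\ge0 .
\end{equation}
The same $D_0,\alpha,C$ can be used for all data in any set of admissible pairs that is compact in $C^2(\bar\Omega)^2$.
\end{theorem}

In the setting of \cite{HW}, a single threshold serves for all data of a given mass.

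\begin{theorem}\label{t2}
Let $\Omega=(0,1)$ and $M,v_*>0$. There are $D_0,\alpha>0$, depending only on $M$ and $v_*$, such that for $D\in(0,D_0]$ every solution with admissible data of mass $M$ is global and satisfies \eqref{decay}, with $C$ depending on the solution.
\end{theorem}

The proof of Theorem~\ref{t1} uses the following fact about the limit problem.

\begin{proposition}\label{zero}
Let $D=0$ and $n\ge1$. For admissible data, the solution $(u^0,v^0)$ of \eqref{sys}--\eqref{bc} is global and bounded on $\Omega\times(0,\infty)$.
\end{proposition}

Put $w^0=u^0e^{-v^0}$. For $x\in\partial\Omega$ let $V(x,\xi,t)$ be the bounded nonnegative solution of
\[
V_t=V_{\xi\xi}-w^0(x,t)Ve^V\quad(\xi,t>0),\qquad V|_{\xi=0}=V|_{t=0}=v_* .
\]

\begin{theorem}\label{t3}
Fix admissible data, and let $(u^D,v^D)$ be the solutions of Theorem~\ref{t1}. As $D\to0$, the following limits hold uniformly for $t\in[0,\infty)$.
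\begin{enumerate}
\item[(i)] $u^De^{-v^D}\to w^0$ uniformly in $\bar\Omega$.
\item[(ii)] $(u^D,v^D)-(u^0,v^0)\to0$ uniformly in $\{d\ge\delta_D\}$, whenever $\delta_D/\sqrt D\to\infty$.
\item[(iii)] $(u^D,v^D)(x-\sqrt D\,\xi\nu(x),t)\to\big(w^0(x,t)e^{V(x,\xi,t)},V(x,\xi,t)\big)$ uniformly for $x\in\partial\Omega$ and bounded $\xi\ge0$.
\end{enumerate}
\end{theorem}

\begin{remark}
On $\partial\Omega$ we have $v^0<v_*=v^D$ for $t>0$, and $u^D/u^0\to e^{v_*-v^0}>1$. Thus both components do form a layer.
\end{remark}

\section{Asymptotic stability for the case $D>0$}\label{s3}

\subsection{A priori estimates}
Unless stated otherwise, $D=0$ is allowed in this subsection. With $a=e^v$ and $w=u/a$, the problem becomes
\begin{equation}\label{weq}
(aw)_t=\nabla\cdot(a\nabla w),\qquad v_t=D\Delta v-wve^v,\qquad\partial_\nu w|_{\partial\Omega}=0,
\end{equation}
together with $v|_{\partial\Omega}=v_*$ if $D>0$. Equations and inequalities in divergence form are meant weakly, with test functions that need not vanish on $\partial\Omega$.

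\begin{proposition}[Local existence]\label{local}
For $D\ge0$ and admissible data there is a unique maximal solution with $w,v\in W^{2,1}_p(\Omega\times(0,T))$ for all $T<T_{\max}$. It satisfies $w>0$ in $\bar\Omega$ for $t>0$, and $0\le v(t)\le\|v(s)\|_\infty$ for $s\le t$. It is smooth for $t>0$ if $D>0$, and $v\in C([0,T_{\max});W^{2,p})$ if $D=0$. If $T_{\max}<\infty$, then $w$ is unbounded.
\end{proposition}

\begin{proof}
The first equation reads $w_t-\Delta w=\nabla v\cdot\nabla w-v_tw$. Freeze $w$ on its right side and in the equation for $v$. The linear $L^p$ theory \cite{LSU} then gives a contraction in $C([0,\tau];C^1(\bar\Omega))$ for small $\tau$. The inequalities follow from the maximum principle, and smoothness from Schauder estimates.

Suppose that $T_{\max}<\infty$ and $w$ is bounded. If $D>0$, the $L^p$ theory bounds first $v$ and then $w$ in $W^{2,1}_p$, so the solution extends. If $D=0$, then $|\nabla v|\le C+C\int_0^t|\nabla w|$. Put $y(t)=\int_0^t\|w\|_{W^{2,p}}^p$. The Gagliardo--Nirenberg inequality gives $\|\nabla w\|_{2p}^{2p}\le C\|w\|_{W^{2,p}}^p$, and hence $\|\nabla v(t)\|_{2p}^{2p}\le C(1+y(t))$. Therefore
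\[
y(t)\le C+C\int_0^t\|\nabla v\|_{2p}^p\|\nabla w\|_{2p}^p\le C+\tfrac12y(t)+C\int_0^ty .
\]
So $y$ is bounded, and again the solution extends.
\end{proof}

We shall use two standard linear estimates. Neither involves a bound on $\nabla a$ or a lower bound on $D$.

\begin{lemma}\label{mr}
Let $1<q<\infty$ and $I=(t_0,t_1)$. Let $\zeta_t-D\Delta\zeta=f$ in $\Omega\times I$, with $\zeta|_{\partial\Omega}=0$ if $D>0$. Then, with $C=C(q,\Omega)$,
\begin{align}
\|\zeta_t\|_{q,I}&\le C\big(\|f\|_{q,I}+\|\zeta(t_0)\|_q+D\|\Delta\zeta(t_0)\|_q\big),\label{mr1}\\
\|\zeta_t\|_{q,(t-1,t)}&\le C\big(\|f\|_{q,(t-2,t)}+\|\zeta\|_{q,(t-2,t)}\big)\qquad\text{if }(t-2,t)\subset I.\label{mr2}
\end{align}
\end{lemma}

\begin{proof}
The case $D=0$ is trivial. For $D=1$ and $\zeta(t_0)=0$, \eqref{mr1} is the maximal $L^q$ regularity of the Dirichlet Laplacian, whose constant does not depend on $I$ \cite{Lam}. Rescaling time gives the same constant for every $D>0$. For general $\zeta(t_0)$, subtract $e^{t_0-t}\zeta(t_0)$. For \eqref{mr2}, multiply $\zeta$ by a cutoff in time.
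\end{proof}

Write $\Omega_r=\Omega_r(x)=\Omega\cap B_r(x)$. We fix $r_0\in(0,1]$ so small that, for $x\in\bar\Omega$ and $r\le r_0$, this set is star-shaped with respect to a ball of radius $cr$. Then $|\Omega_r|\ge cr^n$, and the Sobolev and Poincar\'e inequalities hold on $\Omega_r$ with scale-invariant constants.

\begin{lemma}\label{dg}
Let $I=(t_0,t_1)$, and let $a,W\in H^1(\Omega\times I)$ be continuous up to the boundary, with $1\le a\le A$.
\begin{enumerate}
\item[(i)] Let $q>(n+2)/2$, $|I|\le A$, $\|a_t\|_{q,I}\le A$ and
$aW_t\le\nabla\cdot(a\nabla W+\mathbf g)+|a_tW|+|f|$.
Then, with $C=C(A,q,\Omega)$,
\begin{align}
\sup_{\Omega\times I}W&\le C\big(\|W(t_0)\|_\infty+\|f\|_{q,I}+\|\mathbf g\|_{2q,I}\big),\label{dg1}\\
\sup_\Omega W(t_1)&\le C\big(\|W\|_{2,I}+\|f\|_{q,I}+\|\mathbf g\|_{2q,I}\big)\qquad\text{if }|I|=1.\label{dg2}
\end{align}
\item[(ii)] Let $a_t\le0$, $W\ge0$ and $aW_t\le\nabla\cdot(a\nabla W)$. If $x\in\bar\Omega$, $r\le r_0$ and $(t-r^2,t)\subset I$, then
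$W(x,t)^2\le C(A,\Omega)\fint_{t-r^2}^t\fint_{\Omega_r(x)}W^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k\ge0$ and $W_k=(W-k)_+$, and let $\phi$ be a Lipschitz cutoff. Testing with $\phi^2W_k$ gives
\begin{multline*}
\frac d{dt}\int_\Omega a\phi^2W_k^2+\int_\Omega a\phi^2|\nabla W_k|^2\le C\int_\Omega(|\nabla\phi|^2+|\phi\phi_t|)W_k^2\\
+C\int_{\{W>k\}}\phi^2\big(|a_t|W^2+|f|W_k+|\mathbf g|^2\big).
\end{multline*}
In case (ii) the last integral is absent, because $a_t\phi^2W_k^2\le0$. These are the usual level-set inequalities for a uniformly parabolic equation with potential $|a_t|$. De Giorgi's iteration \cite[Ch.~II, \S6 and Ch.~III, \S\S7--8]{LSU} uses only them and the embedding $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{2+4/n}$. It yields the stated bounds.
\end{proof}

Lower bounds for $w$ will come from the function
\begin{equation}\label{gdef}
g=\Big(\log\frac h{w+he^{-L}}\Big)_+,\qquad h>0,\quad L\ge1 .
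\end{equation}
It satisfies $0\le g\le L$ and vanishes where $w\ge h$. By \eqref{weq} and the chain rule,
\begin{equation}\label{geq}
ag_t\le\nabla\cdot(a\nabla g)-a|\nabla g|^2+(a_t)_+ .
\end{equation}
Moreover,
\begin{equation}\label{glow}
g\le L/2\quad\text{implies}\quad w\ge h(e^{-L/2}-e^{-L}).
\end{equation}

The first main estimate says that an upper bound of any size, if it holds for a fixed length of time, forces convergence.

\begin{proposition}\label{long}
For every $K>0$ there are $D_1\in(0,1]$ and $T_1,\alpha,C>0$, depending only on $K$ and $\Omega$, with the following property. Let $0\le D\le D_1$ and $\max\{v_*,1/M,2M/|\Omega|\}\le K$. Suppose that $t_1+T_1<T_{\max}$, that $v(t_1)\le K$, and that $w\le K$ on $[t_1,t_1+T_1]$. Then $T_{\max}=\infty$ and
\[
\|w(t)-\lambda\|_\infty+\|v(t)-\bar v\|_\infty\le Ce^{-\alpha(t-t_1)}\qquad\text{for all }t\ge t_1 .
\]
\end{proposition}

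To prove it we shift $t_1$ to $0$, take $D\le1$, and work under the \emph{a priori} assumption
\begin{equation}\label{ap}
w\le K,\qquad v\le K\qquad\text{in }\Omega\times[0,T].
\end{equation}
Until the end of that proof, constants depend only on $K$ and $\Omega$. Note that $c\le\lambda\le K/2$. If $D>0$, then $D\Delta\bar v\ge\lambda\bar v$, while $v_*e^{-cd/\sqrt D}$ satisfies the opposite inequality for small $c$. Hence
\begin{equation}\label{thin}
\bar v\le v_*e^{-cd/\sqrt D},\qquad\|\bar v\|_p\le C\kappa_D,\qquad\text{where }\kappa_D:=D^{1/(2p)} .
\end{equation}
The $L^p$ bound is trivial for $D=0$. The differences $W=w-\lambda$ and $\zeta=v-\bar v$ satisfy
\begin{gather}
(aW)_t=\nabla\cdot(a\nabla W)-\lambda a_t,\qquad\int_\Omega aW=\lambda\int_\Omega(e^{\bar v}-e^v),\label{Weq}\\
\zeta_t-D\Delta\zeta+B\zeta=-\bar ve^{\bar v}W,\qquad w\le B\le C.\label{zeq}
\end{gather}
Here $B$ is $w$ times a difference quotient of $s\mapsto se^s$, and $\zeta|_{\partial\Omega}=0$ if $D>0$. By \eqref{mr2} and \eqref{thin}, for $2\le t\le T$,
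\begin{equation}\label{at}
\|a_t\|_{p,(t-1,t)}\le C\sup_{[t-2,t]}\big(\|\zeta\|_p+\kappa_D\|W\|_\infty\big)\le C .
\end{equation}

\begin{lemma}\label{lower}
Under \eqref{ap}, there is $c_0>0$ such that $w\ge c_0$ for $2\le t\le T$.
\end{lemma}

\begin{proof}
We have $M\le e^K(h|\Omega|+K|\{w\ge h\}|)$ for every $h>0$. So we can fix $h$ such that $|\{w\ge h\}|\ge h$ at all times. Define $g$ by \eqref{gdef} and integrate \eqref{geq} over $\Omega\times(t-1,t)$. Since $ag_t=(ag)_t-a_tg$, \eqref{at} gives $\|\nabla g\|_{2,(t-1,t)}^2\le CL$. At each time $g$ vanishes on a set of measure at least $h$, so Poincar\'e's inequality gives $\|g\|_{2,(t-1,t)}\le C\sqrt L$. By \eqref{dg2}, $g(t)\le C\sqrt L$. Now take $L$ large and use \eqref{glow}.
\end{proof}

\begin{lemma}\label{gain}
There are $D_1,\alpha,C_*>0$ such that, if \eqref{ap} holds and $D\le D_1$, then $\|W(t)\|_\infty+\|\zeta(t)\|_\infty\le C_*e^{-\alpha t}$ on $[0,T]$.
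\end{lemma}

\begin{proof}
Testing \eqref{Weq} with $W$ gives
\[
\frac d{dt}\int_\Omega aW^2+2\int_\Omega a|\nabla W|^2=-\int_\Omega a_t(2\lambda+W)W\le C\|a_t\|_2\|W\|_2 .
\]
The constraint in \eqref{Weq} and Poincar\'e's inequality give $\|W\|_2\le C(\|\nabla W\|_2+\|\zeta\|_2)$. Thus, for some $c_1>0$,
\begin{equation}\label{en}
\frac d{dt}\int_\Omega aW^2+2c_1\int_\Omega aW^2\le C\big(\|a_t\|_2^2+\|\zeta\|_2^2\big).
\end{equation}
Put $\alpha=\frac12\min\{c_0,c_1\}$ and $N=\sup_{[0,T]}e^{\alpha t}\|W(t)\|_\infty$, and let $t\ge2$. By Lemma~\ref{lower}, $B\ge c_0$ in \eqref{zeq}. For $q\in\{p,\infty\}$ it follows that
\begin{equation}\label{zq}
\|\zeta(t)\|_q\le Ce^{-c_0t}+C\|\bar v\|_q\int_2^te^{-c_0(t-s)}\|W(s)\|_\infty\,ds\le C(1+\|\bar v\|_qN)e^{-\alpha t}.
\end{equation}
By \eqref{thin} and \eqref{at}, both $\|\zeta(t)\|_p$ and $\|a_t\|_{p,(t-1,t)}$ are therefore at most $C(1+\kappa_DN)e^{-\alpha t}$. Integrating \eqref{en}, one unit interval at a time, gives the same bound for $\|W(t)\|_2$. Applying \eqref{dg2} to $\pm W$ with $f=\lambda a_t$ then gives it for $\|W(t)\|_\infty$. For $t\le2$ this bound follows from \eqref{ap}. Hence
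\[
N\le C(1+\kappa_DN).
\]
If $D_1$ is small, then $N\le C$. The bound for $\zeta$ is \eqref{zq} with $q=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{long}]
Choose $T_1$ with $C_*e^{-\alpha T_1}\le K/4$. If \eqref{ap} holds for some $T\ge T_1$, then $w(T)\le\lambda+K/4\le3K/4$. By continuity, \eqref{ap} holds for all $T<T_{\max}$. Proposition~\ref{local} and Lemma~\ref{gain} complete the proof.
\end{proof}

The second main estimate provides the upper bound on a fixed time interval.

\begin{proposition}\label{comp}
Let $(\hat u,\hat v)$ be the solution for $D=0$ with admissible data $(\hat u_0,\hat v_0)$, and put $\hat a=e^{\hat v}$, $\hat w=\hat u/\hat a$. For every $T>0$ there are $\kappa_T,C_T>0$ with the following property. If $D>0$, $(u_0,v_0)$ is admissible and
\[
\kappa:=D^{1/(2p)}+\|(u_0,v_0)-(\hat u_0,\hat v_0)\|_{C^2}\le\kappa_T ,
\]
then the corresponding solution satisfies $T_{\max}>T$ and $\|w-\hat w\|_{\infty,(0,T)}\le C_T\kappa$.
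\end{proposition}

\begin{proof}
By Propositions~\ref{zero} and \ref{local}, on $[0,T]$ the functions $\hat w$, $\nabla\hat w$, $\nabla\hat v$, $\hat v_t$ are bounded, $\hat w_t\in L^p$, and $\hat v$ is bounded in $W^{2,p}$. Constants now depend on $T$ and $(\hat u,\hat v)$, and we assume $\kappa\le1$. Define
\[
\varrho=(\hat v_0-\hat v)e^{-d/\sqrt D}+v_0-\hat v_0,\qquad\zeta=v-\hat v-\varrho,\qquad W=w-\hat w .
\]
Then $\zeta$ vanishes at $t=0$ and on $\partial\Omega$. Since $\|e^{-d/\sqrt D}\|_p\le CD^{1/(2p)}$,
\[
\|\varrho\|_p+\|\varrho_t\|_p+D\|\Delta\varrho\|_p+D\|\Delta\hat v\|_p\le C\kappa\qquad\text{on }[0,T].
\]
Let $I=(0,t)$, with $t\le T$, be an interval on which the solution exists and $|W|\le1$. We have
\[
\zeta_t-D\Delta\zeta=\hat w\hat ve^{\hat v}-wve^v+D\Delta(\hat v+\varrho)-\varrho_t ,
\]
so \eqref{mr1} gives
\begin{equation}\label{c1}
\|\zeta_t\|_{p,I}\le C\big(\kappa+\|W\|_{p,I}+\|\zeta\|_{p,I}\big).
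\end{equation}
In particular $\|a_t\|_{p,I}\le C$. Next,
\[
(aW)_t=\nabla\cdot(a\nabla W+\mathbf g)+f,\qquad\mathbf g=(a-\hat a)\nabla\hat w,\qquad f=-\big((a-\hat a)\hat w\big)_t .
\]
Since $\zeta(0)=0$, both $\|a-\hat a\|_{p,I}$ and $\|(a-\hat a)_t\|_{p,I}$ are at most $C(\kappa+\|\zeta_t\|_{p,I})$. By H\"older's inequality, so are $\|\mathbf g\|_{p,I}$ and $\|f\|_{p/2,I}$. Using \eqref{dg1} for $\pm W$ with $q=p/2$, we obtain
\begin{equation}\label{c2}
\|W(t)\|_\infty+\|\zeta(t)\|_p\le C\big(\kappa+\|\zeta_t\|_{p,I}\big).
\end{equation}
By \eqref{c1} and \eqref{c2}, the function $y(t)=\|\zeta_t\|_{p,(0,t)}^p$ satisfies $y(t)\le C\kappa^p+C\int_0^ty$. Gronwall's inequality gives $y\le C\kappa^p$, and then $|W|\le C\kappa$. For small $\kappa$ this improves the assumption $|W|\le1$. Continuity and Proposition~\ref{local} finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}
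Fix an admissible pair $(\hat u_0,\hat v_0)$ of mass $\hat M$. By Proposition~\ref{zero}, the number
\[
K=1+\max\Big\{\sup_{\Omega\times(0,\infty)}\hat w,\ \|\hat v_0\|_\infty,\ 1/\hat M,\ 2\hat M/|\Omega|\Big\}
\]
is finite. Take $D_1$ and $T_1$ from Proposition~\ref{long}, and apply Proposition~\ref{comp} with $T=T_1$. If $D$ is small and $(u_0,v_0)$ is an admissible pair close to $(\hat u_0,\hat v_0)$ in $C^2$, the hypotheses of Proposition~\ref{long} hold with $t_1=0$. So the solution is global. Since $u-\bar u=(w-\lambda)e^v+\lambda(e^v-e^{\bar v})$, \eqref{decay} follows. A compact set of data is covered by finitely many such neighborhoods. \hfill$\square$

\subsection{Proof of Theorem~\ref{t2}}
Let $D>0$ and $t_0\in(0,T_{\max})$. In this proof $C$ depends only on $M$ and an upper bound for $v(t_0)$, whereas $C'$ may depend on the solution and on $t_0$. Applying \eqref{mr1} to $e^{t/3}(v-v_*)$ gives
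\[
\int_{t_0}^te^s\|a_t\|_3^3\,ds\le C'+C\int_{t_0}^te^s(1+\|w\|_3^3)\,ds .
\]
By \eqref{weq}, the function $y=\int_0^1aw^2$ satisfies
\[
y'+y+2\|w_x\|_2^2\le\int_0^1(a-a_t)w^2\le C\big(1+\|a_t\|_3^3+\|w\|_3^3\big).
\]
Since $\|w\|_1\le M$, the Gagliardo--Nirenberg inequality gives $\|w\|_3^3\le C\|w_x\|_2^{4/3}+C$. Multiply the inequality for $y$ by $e^t$, integrate, and use Young's inequality. We find
\begin{equation}\label{oned}
\int_{t_0}^te^s\big(\|w\|_3^3+\|a_t\|_3^3\big)\,ds\le C'+Ce^t .
\end{equation}
By \eqref{dg1} with $q=3$, $w$ is bounded on bounded time intervals. So $T_{\max}=\infty$.

Comparison with the heat equation now lets us choose $t_0$ with $v(t_0)\le2v_*$. Then \eqref{oned} and \eqref{dg2} show that $w(t)\le K$ for all large $t$, where $K$ depends only on $M$ and $v_*$. After enlarging $K$, Proposition~\ref{long} applies with $t_1$ large. \hfill$\square$

\subsection{Proof of Theorem~\ref{t3}}
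Write $w^D=u^De^{-v^D}$, and let $\lambda_D$ be the constant of the steady state. Proposition~\ref{comp} gives $w^D\to w^0$ uniformly on bounded time intervals. Proposition~\ref{long}, which includes $D=0$, gives $|w^D-\lambda_D|+|w^0-\lambda_0|\le Ce^{-\alpha t}$. By \eqref{thin}, $\lambda_D\to\lambda_0$. This proves (i). It also reduces (ii) and (iii) to the statements for $v^D$.

It suffices to check these along a subsequence of arbitrary sequences $D_j\to0$, $x_j\to x_\infty$ and $t_j\to t_\infty\in[0,\infty]$. Here $d(x_j)/\sqrt{D_j}\to\infty$ in case (ii), and $x_j\in\partial\Omega$ in case (iii). The functions
\[
Z_j(y,s)=v^{D_j}(x_j+\sqrt{D_j}\,y,\ t_j+s)
\]
are bounded, and so are $(\partial_s-\Delta_y)Z_j$. By parabolic estimates and (i), a subsequence converges locally uniformly, up to the parabolic boundary, to a bounded nonnegative solution of
\[
Z_s=\Delta Z-\omega(s)Ze^Z,\qquad s>-t_\infty .
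\]
The equation holds in $\mathbb R^n$ in case (ii), and in a half-space with boundary value $v_*$ in case (iii). If $t_\infty<\infty$, then $\omega(s)=w^0(x_\infty,t_\infty+s)$ and the initial value is $v_0(x_\infty)$. If $t_\infty=\infty$, then $\omega=\lambda_0>0$.

The difference of two such solutions solves a linear equation whose absorption coefficient is at least $\omega$. By the maximum principle, $Z$ is unique in both cases. The same compactness argument applies to $v^0(x_j,t_j+s)$ in case (ii), and to $V(x_j,-y\cdot\nu(x_j),t_j+s)$ in case (iii). These functions therefore also converge to $Z$, which proves both statements. \hfill$\square$

\section{Global boundedness for the case $D=0$}\label{s4}

From Section~\ref{s3} we use only Proposition~\ref{local}, Lemma~\ref{dg}(ii) and \eqref{gdef}--\eqref{glow}.

\subsection{A priori estimates}
Let $D=0$, $T=T_{\max}\in(0,\infty]$ and $K=\|v_0\|_\infty$. Constants depend only on $\Omega$, $K$ and any parameters shown as subscripts. The function $v$ is nonincreasing in time, and we write $v(T)$ for its limit. Put
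\[
b=\frac{|\nabla v|^2}v,\qquad\sigma=\frac{|\nabla u|^2}u+ub ,
\]
with $b=0$ where $v_0=0$. Since $v_0\in C^2$ is nonnegative and is positive on $\partial\Omega$, the function $b(\cdot,0)$ is bounded. From $v_t=-uv$ we get
\begin{equation}\label{bt}
b_t=-2\nabla u\cdot\nabla v-ub\le K\sigma .
\end{equation}
Fix $t_0\in(0,T)$ and put $\Lambda=\|u(t_0)\|_\infty+\|b(t_0)\|_\infty$. For $x\in\bar\Omega$ and $r\le r_0$ define
\begin{gather*}
F(r)=\Lambda r^2+r^2\int_{t_0}^T\fint_{\Omega_r(x)}\sigma,\qquad m(r)=\int_{t_0}^T\fint_{\Omega_r(x)}u,\\
\mu(r)=\fint_{\Omega_r(x)}\big(v(t_0)-v(T)\big).
\end{gather*}
We display the center $x$ only when needed. By \eqref{bt} and the definitions,
\begin{equation}\label{basic}
r^2\fint_{\Omega_r}\sup_{t_0\le t<T}b\le CF(r),\qquad\mu(r)\le Km(r),\qquad F(\theta r)\le C\theta^{-n}F(r)
\end{equation}
for $0<\theta\le1$.

\begin{lemma}\label{ent}
Let $\psi\ge0$ be Lipschitz and not identically zero. Put
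\[
k(t)=\frac{\int_\Omega\psi u}{\int_\Omega\psi},\qquad\ell=\log\frac uk,\qquad H=u\ell-u+k\ge0 .
\]
Then, for $t_0<t<T$,
\begin{equation}\label{ei}
\frac12\int_{t_0}^t\!\int_\Omega\psi\sigma\le\Lambda\int_\Omega\psi+\int_{t_0}^t\!\int_\Omega\nabla\psi\cdot(u\ell\nabla v-\nabla H).
\end{equation}
In particular, the choice $\psi=1$ shows that $F(r)<\infty$.
\end{lemma}

\begin{proof}
By the choice of $k$, the term containing $k'$ drops out of $\frac d{dt}\int\psi H$. Since $\nabla H=\ell\nabla u$,
\[
\frac d{dt}\int_\Omega\psi H=\int_\Omega\psi\ell u_t=\int_\Omega\psi\Big(\nabla u\cdot\nabla v-\frac{|\nabla u|^2}u\Big)+\int_\Omega\nabla\psi\cdot(u\ell\nabla v-\nabla H).
\]
Add $\frac12\int\psi b_t$ from \eqref{bt} and integrate in time. At $t_0$ we have $\int\psi H\le k\log(\|u\|_\infty/k)\int\psi\le\|u\|_\infty\int\psi$.
\end{proof}

Let $\eta(y)=\min\{1,(2-2|y-x|/r)_+\}$. Fix $2<q_1<q_0$ such that $H^1\subset L^{q_0}$, and put $\gamma=\frac12-\frac1{q_1}$.

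\begin{lemma}\label{slice}
Suppose that $\fint_{\Omega_r}\eta u\le Ck$ at some time. Then, at that time and for every measurable $E\subset\Omega_r$,
\[
\fint_{\Omega_r}\mathbf 1_E(u\ell^2+H)\le C\Big(\frac{|E|}{|\Omega_r|}\Big)^\gamma\Big(\fint_{\Omega_r}|\sqrt u-\sqrt k|^{q_1}\Big)^{2/q_1}.
\]
\end{lemma}

\begin{proof}
Pointwise, $u\ell^2+H\le C(\sqrt u-\sqrt k)^2(1+\ell_+^2)$ and $\ell_+\le\log(1+\eta u/k)+\log(1/\eta)$. The second inequality shows that $\fint_{\Omega_r}\ell_+^s\le C_s$ for every $s\ge1$. Apply H\"older's inequality with exponents $1/\gamma$, $q_1/2$, $1/\gamma$.
\end{proof}

We next show that $F$ decays wherever little oxygen is consumed on average. We need the standard bounds for the Neumann heat kernel $P_s(x,y)$; see, for instance, \cite[Lemma~2.2]{SWY}. After decreasing $r_0$, for $0<s\le r_0^2$,
\begin{equation}\label{hk}
\begin{gathered}
P_s+\sqrt s\,|\nabla_yP_s|\le Cs^{-n/2}e^{-c|x-y|^2/s},\\
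P_s\ge cs^{-n/2}\quad\text{if }|x-y|\le2\sqrt s .
\end{gathered}
\end{equation}

\begin{lemma}\label{step}
There are $J\ge2$ and $\delta>0$ such that $\mu(r)\le\delta$ implies $F(2^{-j}r)\le\frac14F(r)$ for some $j\in\{1,\dots,J\}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the weight.} Put $\rho_j=2^{-j}r$ and
\[
G(y)=\int_{\rho_{J+1}^2}^{r^2}P_s(x,y)\,ds,\qquad\psi=\eta G .
\]
Then $\partial_\nu G=0$ and $\Delta G\le P_{r^2}\le Cr^{-n}$. Splitting the integral dyadically and using \eqref{hk}, we find that on $\Omega_r$
\begin{equation}\label{G}
c\sum_{j=0}^J\rho_j^{2-n}\mathbf 1_{\Omega_{\rho_j}}\le G\le C\sum_{j=0}^J\rho_j^{2-n}\mathbf 1_{\Omega_{\rho_j}},
\end{equation}
and that $G+r|\nabla G|\le Cr^{2-n}$ on $\Omega_r\setminus\Omega_{r/2}$. These constants do not depend on $J$. We also have $cr^2\le\int\psi\le r^2$ and $|\nabla\psi|\le C_Jr^{1-n}$. In particular $\fint_{\Omega_r}\eta u\le Ck$, so Lemma~\ref{slice} applies.

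Put $\sigma_j(t)=\rho_j^2\fint_{\Omega_{\rho_j}}\sigma$, $f=\sqrt u$ and $\bar f=\fint_{\Omega_r}f$. Poincar\'e's inequality on successive balls gives $\fint_{\Omega_{\rho_j}}|f-\bar f|^2\le C(j+1)\sum_{i\le j}\sigma_i$. The number $\sqrt k$ is the $L^2$ norm of $f$ for the probability density $\psi/\int\psi$. Hence, by \eqref{G},
\[
|\sqrt k-\bar f|^2\le Cr^{-2}\int_\Omega\psi|f-\bar f|^2\le C\sum_{j=0}^J4^{-j}(j+1)\sum_{i\le j}\sigma_i\le C\sum_{i=0}^J2^{-i}\sigma_i .
\]
Lemma~\ref{slice} and the Sobolev--Poincar\'e inequality now give
\begin{equation}\label{Y}
\fint_{\Omega_r}\mathbf 1_E(u\ell^2+H)\le C\Big(\frac{|E|}{|\Omega_r|}\Big)^\gamma\sum_{i=0}^J2^{-i}\sigma_i .
\end{equation}

\emph{Step 2: the diffusion term.} Integrating by parts and using \eqref{Y} with $E=\Omega_r$,
\begin{align*}
-\int_\Omega\nabla\psi\cdot\nabla H&=\int_\Omega\big(\eta H\Delta G+H\nabla G\cdot\nabla\eta-G\ell\,\nabla\eta\cdot\nabla u\big)\\
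&\le C\fint_{\Omega_r}\big(H+u\ell^2+r^2\sigma\big)\le C\sum_{i=0}^J2^{-i}\sigma_i .
\end{align*}
So \eqref{ei} and \eqref{G} yield
\[
\sum_{j=1}^JF(\rho_j)\le C\sum_{i=0}^J2^{-i}F(\rho_i)+CX,\qquad X=\int_{t_0}^T\!\int_\Omega u|\ell||\nabla v||\nabla\psi| .
\]
The terms with $i\ge1$ and $C2^{-i}\le\frac12$ are absorbed on the left. The others are bounded by $CF(r)$, by \eqref{basic}. Thus, with $C_1\ge1$ independent of $J$,
\begin{equation}\label{sum}
\sum_{j=1}^JF(\rho_j)\le C_1\big(F(r)+X\big).
\end{equation}

\emph{Step 3: the drift term.} Let $E=\{y\in\Omega_r:v(y,t_0)-v(y,T)>\sqrt\delta\}$, so that $|E|\le\sqrt\delta\,|\Omega_r|$. On $\Omega_r\setminus E$,
\[
\int_{t_0}^Tu|\nabla v|^2\,dt=\int_{t_0}^T(-v_t)\,b\,dt\le\sqrt\delta\sup_tb .
\]
On $E$ we use $u|\nabla v|^2\le K\sigma$. The Cauchy--Schwarz inequality on each of the two sets, together with \eqref{basic} and \eqref{Y}, gives
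\[
X\le C_J\big(\delta^{1/4}+\delta^{\gamma/4}\big)F(r).
\]
Fix $J\ge8C_1$, and then take $\delta$ so small that $X\le F(r)$. The smallest term on the left of \eqref{sum} is at most $\frac14F(r)$.
\end{proof}

\begin{lemma}\label{iter}
Let $\beta=2/J$. There is $\delta_1>0$ such that $F(\rho)\le C(\rho/r)^\beta F(r)$ for all $\rho\le r$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\mu(\rho)\le\delta$ for all $\rho\le r$;
\item[(b)] $\mu(r)\le\delta/2$ and $F(r)\le\delta_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s_0=r$. As long as $\mu(s_i)\le\delta$, Lemma~\ref{step} gives $s_{i+1}\in[2^{-J}s_i,s_i/2]$ with $F(s_{i+1})\le\frac14F(s_i)$. In case (a) this never stops. In case (b), Poincar\'e's inequality for $v(t_0)-v(T)$ and \eqref{basic} give
\[
\mu(s_{i+1})\le\mu(s_i)+C\sqrt{F(s_i)}\le\mu(s_i)+C2^{-i}\sqrt{\delta_1},
\]
so it never stops if $\delta_1$ is small. Hence $F(s_i)\le4^{-i}F(r)\le(s_i/r)^\beta F(r)$. Intermediate radii are covered by \eqref{basic}.
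\end{proof}

To reach case (b), we must bound averages of $u$ by its values at a single point.

\begin{lemma}\label{harn}
Let $0<\theta<\frac12$, $r^2\le\tau\le2r^2$ and $I=(s,s+\tau)\subset(t_0,T)$. Put $Q'=\Omega_{r/2}(x)\times(s,s+(1-\theta)\tau)$. If $|\{u\ge h\}\cap Q'|\ge\theta|Q'|$, then
\[
h\tau\le C_\theta\int_Iu(x,t)\,dt .
\]
\end{lemma}

\begin{proof}
Define $g$ by \eqref{gdef} with $e^{-K}h$ in place of $h$. Then $g=0$ where $u\ge h$. Since $a_t\le0$, \eqref{geq} gives $(ag)_t\le\nabla\cdot(a\nabla g)-a|\nabla g|^2$. Testing with the square of a cutoff, we get for $\rho\in\{r,r/2\}$ and $t_1<t_2$ in $I$
\begin{equation}\label{logest}
\int_{\Omega_{\rho/2}}g(t_2)+\int_{t_1}^{t_2}\!\int_{\Omega_{\rho/2}}|\nabla g|^2\le C\int_{\Omega_\rho}g(t_1)+Cr^n .
\end{equation}
With $\rho=r$ this gives $\int_I\int_{\Omega_{r/2}}|\nabla g|^2\le CLr^n$.

For a fraction at least $\theta/2$ of the times in $(s,s+(1-\theta)\tau)$, the function $g$ vanishes on a fraction at least $\theta/2$ of $\Omega_{r/2}$. Among these times choose $t_1$ with $r^2\fint_{\Omega_{r/2}}|\nabla g(t_1)|^2\le C_\theta L$. By Poincar\'e's inequality, $\fint_{\Omega_{r/2}}g(t_1)\le C_\theta\sqrt L$. Then \eqref{logest} with $\rho=r/2$ gives $\fint_{\Omega_{r/4}}g^2\le L\fint_{\Omega_{r/4}}g\le C_\theta L^{3/2}$ at all later times in $I$.

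Lemma~\ref{dg}(ii), with radius $\sqrt\theta\,r/4$, now gives $g(x,t)\le C_\theta L^{3/4}$ for $s+(1-\theta/2)\tau<t<s+\tau$. For large $L$, \eqref{glow} shows that $u(x,t)\ge c_\theta h$ at these times.
\end{proof}

\begin{lemma}\label{point}
Let $T<\infty$ and $z=\int_{t_0}^Tu(x,t)\,dt<\infty$. Then
\[
\liminf_{r\to0}\big(m(x,r)+F(x,r)\big)\le Cz .
\]
\end{lemma}

\begin{proof}
Let $r\le r_0$ and $r^2\le T-t_0$.

\emph{Step 1: estimate of $F$.} Take $\psi=r^{2-n}\eta$ in Lemma~\ref{ent}. Then $\fint_{\Omega_r}\eta u\le k\le C\fint_{\Omega_r}u$. Lemma~\ref{slice}, interpolation between $L^2$ and $L^{q_0}$, and Sobolev's inequality give
\[
\int_{t_0}^T\fint_{\Omega_r}u\ell^2\le\varepsilon F(r)+C_\varepsilon m(r)\qquad\text{for every }\varepsilon>0 .
\]
Since $|u\ell\nabla v-\nabla H|\le C\sqrt{u\ell^2}\sqrt\sigma$, \eqref{ei} yields
\begin{equation}\label{Frec}
F(r/2)\le\tfrac14F(r)+C_2\big(m(r)+\Lambda r^2\big).
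\end{equation}

\emph{Step 2: estimate of $m$.} Divide $(t_0,T)$ into intervals $I$ of equal length $\tau\in[r^2,2r^2]$. For each of them put $Q=\Omega_{r/2}\times I$ and $S_I=\fint_I\fint_{\Omega_r}(u+r^2\sigma)$. The equation for $u$ gives
\[
\Big|\frac d{dt}\int_\Omega\eta u\Big|\le C\int_{\Omega_r}(r^{-2}u+\sigma),
\]
and so $\sup_I\fint_{\Omega_{r/2}}u\le CS_I$. The parabolic Sobolev inequality for $\sqrt u$ then gives $(\fint_Qu^{1+2/n})^{n/(n+2)}\le CS_I$.

Let $h$ be the largest number satisfying the hypothesis of Lemma~\ref{harn}. Then $|\{u>h\}\cap Q|\le2\theta|Q|$, and H\"older's inequality gives $\fint_Qu\le h+C\theta^{2/(n+2)}S_I$. Multiply by $\tau$, use Lemma~\ref{harn}, and sum over the intervals:
\begin{equation}\label{mrec}
m(r/2)\le C_\theta z+C\theta^{2/(n+2)}\big(m(r)+F(r)\big).
\end{equation}

\emph{Step 3: iteration.} The quantity $\Phi=4C_2m+F$ is finite. If $\theta$ is fixed small enough, \eqref{Frec} and \eqref{mrec} give $\Phi(r/2)\le\frac12\Phi(r)+C(z+\Lambda r^2)$. Hence $\limsup_{j\to\infty}\Phi(2^{-j}r)\le2Cz$.
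\end{proof}

\subsection{Proof of Proposition~\ref{zero}}
Let $x_0\in\bar\Omega$. We distinguish two cases.

Suppose first that $\int_0^Tu(x_0,t)\,dt=\infty$. This always holds when $T=\infty$, because $aw_t\ge\nabla\cdot(a\nabla w)$ makes $\min_{\bar\Omega}w$ nondecreasing, and this minimum is positive for $t>0$. Then $v(x_0,t)\to0$ as $t\to T$. So we can choose $t_0$ and $r$ with $v(t_0)\le\delta$ on $\Omega_{2r}(x_0)$. Case (a) of Lemma~\ref{iter} holds at every $x\in\bar\Omega\cap B_r(x_0)$.

Otherwise $T<\infty$, and $\int_{t_0}^Tu(x_0,t)\,dt\to0$ as $t_0\to T$. The constant in Lemma~\ref{point} does not depend on $t_0$. We can therefore choose first $t_0$ and then $r$ to make $m(x_0,2r)+F(x_0,2r)$ as small as we wish. By \eqref{basic}, case (b) of Lemma~\ref{iter} then holds at every $x\in\bar\Omega\cap B_r(x_0)$.

Cover $\bar\Omega$ by finitely many of these balls. Up to each of the corresponding times $t_0$, $\nabla v$ is bounded. After them, Lemma~\ref{iter} and \eqref{basic} apply. Hence, with $C'$ depending on the solution,
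\[
\fint_{\Omega_\rho(x)}|\nabla v(t)|^2\le C'\rho^{\beta-2}\qquad\text{for all }x\in\bar\Omega,\ \rho\le r_0,\ t<T .
\]
Covering $\Omega$ by balls of radius $\sqrt s$ and using \eqref{hk}, we obtain
\[
\int_\Omega|\nabla_yP_s(x,y)|\,|\nabla v(y,t)|\,dy\le C's^{\beta/4-1}\qquad\text{for }0<s\le r_0^2 .
\]
For small $\tau>0$ and $\tau\le t<T$, the zero-flux condition gives
\[
u(x,t)=\int_\Omega P_\tau(x,y)u(y,t-\tau)\,dy+\int_0^\tau\!\int_\Omega\nabla_yP_s(x,y)\cdot(u\nabla v)(y,t-s)\,dy\,ds .
\]
Therefore
\[
\|u(t)\|_\infty\le CM\tau^{-n/2}+C'\tau^{\beta/4}\sup_{[0,t]}\|u\|_\infty .
\]
Fix $\tau<T$ with $C'\tau^{\beta/4}\le\frac12$. Since $u$ is bounded on $[0,\tau]$, it is bounded on $[0,T)$. By Proposition~\ref{local}, $T=\infty$. \hfill$\square$

\end{document}
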